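\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\E}{\mathcal E}

\title{A characterization of the Borel--Weil property for Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

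\begin{abstract}
Bichon and Riche proved that a Hopf algebra with a dense big cell has the Borel--Weil property. We replace their sufficient condition by a necessary and sufficient one. Density is needed only on the coradical, and the opposite Borel need only be a coalgebra; conversely, every Borel--Weil datum has such an opposite. The converse with a Hopf algebra as opposite is false, even up to tensor equivalence. We deduce that the Borel--Weil property passes to free products, and we show that the existence of a dense big cell does not. We also prove that every universal cosovereign Hopf algebra $H(F)$, with $F$ of size at least $2$, has the Borel--Weil property, and that it has a dense big cell exactly when $F$ has at least two Jordan blocks of size one.
\end{abstract}

\maketitle

\section*{Introduction}

The simple modules of a connected reductive group $G$ can all be found by induction from a Borel subgroup $B$. The module induced from a character is zero or has simple socle, and each simple module occurs as such a socle exactly once. The usual proof \cite[II.2]{jan} brings in an opposite Borel subgroup $B'$ and rests on the density of $BB'$ in $G$.

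Parshall and Wang \cite{pw} carried this proof over to ${\rm GL}_q(n)$ and ${\rm SL}_q(n)$, and Bichon and Riche \cite{br} made it axiomatic. In their terminology, a Hopf algebra $H$ has the \emph{Borel--Weil property} if its simple comodules are classified as above by induction from a pointed quotient Hopf algebra $B$. A \emph{dense big cell} is a pair of pointed quotient Hopf algebras $B,B'$, with a common torus $k\Lambda$, such that $H\to B\otimes B'$ is injective. Their main result \cite[Theorem 2.6]{br} is that a dense big cell implies the Borel--Weil property.

Our purpose is to find the exact hypothesis in this theorem. We call a \emph{cell} the same diagram of quotients, taken in the category of coalgebras. Theorem \ref{main} says that induction from $B$ classifies the simple comodules if and only if $B$ belongs to a cell which is dense on the coradical, and also if and only if $B$ belongs to a dense cell. It holds for all coalgebras, and $B$ need not be pointed. The passage to coalgebras cannot be avoided. Indeed, in the chain
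\begin{equation}\label{chain}
\text{dense big cell}\ \Longrightarrow\ \text{Hopf cell dense on the coradical}\ \Longrightarrow\ \text{Borel--Weil property},
\end{equation}
neither arrow can be reversed, even if $H$ may be replaced by any Hopf algebra with an equivalent tensor category of comodules.

We give two applications. The first concerns free products. Bichon and Riche left open whether the existence of a dense big cell is preserved by free products, and treated $\mathcal O({\rm SL}_q(2))*k\Gamma$ \cite[Section 5]{br}. We show that the last two conditions in \eqref{chain} are always preserved, while the first is not: $\mathcal O({\rm SL}(2))*\mathcal O(\mathbb G_a)$ has no dense big cell. We also identify a stronger form of density which is preserved. It is automatic for dense big cells of cosemisimple Hopf algebras, and it is necessary under mild assumptions on the factors.

The second application concerns the universal cosovereign Hopf algebras $H(F)$, $F\in{\rm GL}(n,k)$, $n\geq2$. Their simple comodules were labelled by Chirvasitu \cite{chi}. In \cite[Section 7]{br} a dense big cell is constructed for $F={\rm diag}(q^{-1},q)$, and models of the simple comodules for normalizable $F$ are obtained from it by tensor equivalence. We prove that $H(F)$ itself has the Borel--Weil property for every $F$, and we determine the matrices for which it has a dense big cell.

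The sufficiency part of Theorem \ref{main} reworks the argument with stable lines of \cite[Theorem 8.3.1]{pw} and \cite[Section 3]{br}. Sufficient conditions allowing a non-pointed Borel are known in other settings, such as graded algebras with a triangular decomposition \cite{hn,bt,vay} and algebraic supergroups \cite{sh}. Raedschelders and Van den Bergh \cite{rv} studied induction for a Hopf algebra without a dense big cell, where the induced comodules can be decomposable (see Remark \ref{bidual}). We know of no earlier converse.

Section \ref{sec:prelim} collects the facts we use. The main theorem is stated in Section \ref{sec:cells} and proved in Section \ref{sec:proof}. Sections \ref{sec:free} and \ref{sec:HF} contain the two applications, and Section \ref{sec:tensor} separates the three conditions in \eqref{chain}.

\section{Preliminaries}\label{sec:prelim}

The base field $k$ is algebraically closed, of any characteristic. Comodules are right comodules unless otherwise stated. We use Sweedler's notation and refer to \cite{mo} for generalities.

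\subsection{Socles, heads and induction}
Let $C$ be a coalgebra, with coradical $C_0$. The algebra $C^*$ acts on any comodule by $av=v_{(0)}a(v_{(1)})$, and subcomodules are the same as $C^*$-submodules. If $V$ is a finite-dimensional comodule, then $V^*$ is a left comodule, and
\[
V^*\otimes V\longrightarrow C,\qquad f\otimes v\longmapsto c_{f,v}=f(v_{(0)})v_{(1)},
\]
is a bicomodule map. These maps identify $C_0$ with $\bigoplus_{V\in\Irr(C)}V^*\otimes V$, where $\Irr(C)$ is a set of representatives of the simple comodules. There is a coalgebra retraction $C\to C_0$ \cite[Theorem 5.4.2]{mo}. For a surjective coalgebra map $C\to D$, the image of $C_0$ contains $D_0$ \cite[Corollary 5.3.5]{mo}.

We write $\soc M$ for the socle of a comodule or bicomodule $M$. A morphism is injective as soon as it is injective on the socle. If $M$ is a left $B$-comodule and $N$ a right $B'$-comodule, the bicomodule $M\otimes N$ has socle $\soc M\otimes\soc N$. The socle of a one-sided coideal of a pointed coalgebra is spanned by the group-like elements it contains. The head $\hd V$ of a finite-dimensional comodule is its largest semisimple quotient, so that $\soc(V^*)=(\hd V)^*$.

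Given a coalgebra map $C\to B$, we write $\soc_B$ and $\hd_B$ for the socle and head after restriction to $B$. Induction is the functor $\Ind_B^C(X)=X\square_BC$. It satisfies
\begin{equation}\label{frob}
\Hom_C(V,\Ind_B^C(X))\simeq\Hom_B(V,X).
\end{equation}
For $\lambda$ in the set $\Gr(B)$ of group-like elements, $k_\lambda$ is the associated one-dimensional comodule and $\Ind_B^C(\lambda)=\Ind_B^C(k_\lambda)\subset C$.

\subsection{Free products}
For a nonzero algebra $A$ put $\bar A=A/k1$. A free product $A=A_1*A_2$ is filtered by the spans $A^{\leq n}$ of the products of at most $n$ elements of $A_1\cup A_2$, and
\begin{equation}\label{gr}
\gr_nA=\bigoplus_{i_1\neq i_2\neq\cdots\neq i_n}\bar A_{i_1}\otimes\cdots\otimes\bar A_{i_n}\qquad(n\geq1).
\end{equation}

\subsection{Three results of Bichon and Riche}
We quote Propositions 1.4, 5.1 and 6.2 of \cite{br}. Dense big cells are recalled in Definition \ref{def:cell}.

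\begin{proposition}\label{quoted}
\begin{enumerate}
\item A Hopf algebra generated by the entries of triangular multiplicative matrices is pointed, and the diagonal entries generate its group of group-like elements.
\item The simple comodules over a free product of Hopf algebras $H_1*H_2$ are the tensor products $V_1\otimes\cdots\otimes V_n$, $n\geq0$, of non-trivial simple comodules taken alternately over $H_1$ and $H_2$.
\item If $B,B'$ form a dense big cell for $H$, then the images in $B,B'$ of a Hopf subalgebra $A\subset H$ form a dense big cell for $A$.
\end{enumerate}
\end{proposition}

By (2), a free product of pointed Hopf algebras $B_1*B_2$ is pointed, with group of group-like elements $\Gr(B_1)*\Gr(B_2)$.

\section{Borel--Weil data and cells}\label{sec:cells}

\subsection{Borel--Weil data}

\begin{definition}\label{def:bw}
Let $\pi:C\to B$ be a surjective coalgebra map. We call $(C,B)$ a \textbf{Borel--Weil pair} if the following hold.
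\begin{enumerate}
\item For $X\in\Irr(B)$, the comodule $\Ind_B^C(X)$ is zero or has a simple socle $L(X)$.
\item The map $X\mapsto L(X)$ is a bijection from $\{X\in\Irr(B)\mid\Ind_B^C(X)\neq0\}$ to $\Irr(C)$.
\end{enumerate}
A Borel--Weil pair $(H,B)$ in which $\pi$ is a Hopf algebra map and $B$ is pointed is a \textbf{Borel--Weil datum}, and $H$ is then said to have the \textbf{Borel--Weil property}. The \textbf{weight group} is $\Gr(B)$, and a weight $\lambda$ is \textbf{dominant} if $\Ind_B^H(\lambda)\neq0$.
\end{definition}

\begin{rem}
In \cite[Definition 2.1]{br} the dominant weights are also required to form a monoid. This is automatic. By \eqref{frob}, $\lambda$ is dominant if and only if some $H$-comodule has $k_\lambda$ as a quotient over $B$, and such quotient maps can be tensored.
\end{rem}

\subsection{Cells}

\begin{definition}\label{def:cell}
A \textbf{cell} $(B,B',T)$ for a coalgebra $C$ consists of surjective coalgebra maps
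\[
C\xrightarrow{\ \pi\ }B\xrightarrow{\ \psi\ }T,\qquad C\xrightarrow{\ \pi'\ }B'\xrightarrow{\ \psi'\ }T
\]
with the same composite $p$, such that $\psi$ and $\psi'$ restrict to isomorphisms $B_0\simeq T$ and $B'_0\simeq T$. Put
\[
\theta=(\pi\otimes\pi')\Delta:C\longrightarrow B\otimes B'.
\]
The cell is \textbf{dense} if $\theta$ is injective, and \textbf{dense on the coradical} if $\theta$ is injective on $C_0$.

A \textbf{Hopf cell} is a cell of Hopf algebras and Hopf algebra maps in which $T$ is a group algebra $k\Lambda$. A \textbf{dense big cell} is a dense Hopf cell.
\end{definition}

The last notion is that of \cite[Definition 2.5]{br}. When $T=k\Lambda$, the coalgebras $B$ and $B'$ are pointed, and we identify $\Gr(B)$ and $\Gr(B')$ with $\Lambda$. We can now state the main theorem.

\begin{theorem}\label{main}
For a surjective coalgebra map $\pi:C\to B$, the following are equivalent.
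\begin{enumerate}
\item $(C,B)$ is a Borel--Weil pair.
\item The heads $\hd_BV$, $V\in\Irr(C)$, are simple and pairwise non-isomorphic.
\item The map $\pi$ belongs to a cell $(B,B',T)$ which is dense on the coradical.
\item The map $\pi$ belongs to a dense cell $(B,B',T)$.
\end{enumerate}
In particular, a Hopf algebra $H$ has the Borel--Weil property if and only if it has a dense cell $(B,B',k\Lambda)$ in which $H\to B$ is a Hopf algebra map.
\end{theorem}

Theorem 2.6 of \cite{br} is the implication $(4)\Rightarrow(1)$ for Hopf cells.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The implication $(4)\Rightarrow(3)$ is trivial. We prove in turn $(1)\Leftrightarrow(2)$, $(3)\Rightarrow(2)$ and $(2)\Rightarrow(4)$.

\begin{lemma}\label{heads}
Conditions $(1)$ and $(2)$ are equivalent.
\end{lemma}

\begin{proof}
For $V\in\Irr(C)$ and $X\in\Irr(B)$, let $m(V,X)$ be the dimension of \eqref{frob}. Then $\sum_Vm(V,X)$ is the length of the socle of $\Ind_B^C(X)$, and $\sum_Xm(V,X)$ is the length of $\hd_BV$. Each of the two conditions says that the former sums are all at most $1$ and the latter are all equal to $1$.
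\end{proof}

Given a cell, we regard $C$ as a $B$-$B'$-bicomodule and denote its socle by $\E$. If $T=k\Lambda$, then $\E$ is spanned by the \emph{extremal} elements, that is, the $x\neq0$ satisfying
\[
\pi(x_{(1)})\otimes x_{(2)}=\lambda\otimes x,\qquad x_{(1)}\otimes\pi'(x_{(2)})=x\otimes\mu
\]
for some weight $(\lambda,\mu)\in\Lambda^2$. In that case every nonzero comodule contains a $B'$-stable line, so $\Ind_B^C(\lambda)\neq0$ if and only if some $(\lambda,\mu)$ is the weight of an extremal element.

\begin{proposition}\label{criterion}
A cell is dense if and only if $p$ is injective on $\E$. It is dense on the coradical if and only if $p$ is injective on $\E\cap C_0$.
\end{proposition}

\begin{proof}
Since $\theta$ is a map of $B$-$B'$-bicomodules, its injectivity on $C$ or $C_0$ can be tested on the socle, which is $\E$ or $\E\cap C_0$. Moreover $\theta(\E)$ lies in $B_0\otimes B'_0$, where $\psi\otimes\psi'$ is injective. As $(\psi\otimes\psi')\theta=\Delta p$, the maps $\theta$ and $p$ have the same kernel in $\E$.
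\end{proof}

For $V\in\Irr(C)$ let $\gamma_V$ be the $T$-colinear composite $\soc_{B'}V\to V\to\hd_BV$.

\begin{proposition}\label{corad}
A cell is dense on the coradical if and only if condition $(2)$ holds and every $\gamma_V$ is bijective.
\end{proposition}

\begin{proof}
Restriction along $\psi$ identifies semisimple $B$-comodules with $T$-comodules, and likewise for $\psi'$. We have
\[
\E\cap C_0=\bigoplus_{V\in\Irr(C)}(\hd_BV)^*\otimes\soc_{B'}V,
\]
and $p$ sends $f\otimes v$ to the coefficient $c_{f,\gamma_V(v)}$ of the $T$-comodule $\hd_BV$.

Suppose that $p$ is injective on this space. Then each $\gamma_V$ is injective. If $X$ is a simple subcomodule of $\soc_{B'}V$, no nonzero $f$ can vanish on $\gamma_V(X)$, so $\gamma_V(X)=\hd_BV$. Hence $\hd_BV$ is simple and $\gamma_V$ is bijective.

Whenever these two properties hold, $p$ maps the summand indexed by $V$ bijectively onto the simple subcoalgebra of $T$ attached to $\hd_BV$. It is then injective on the whole sum if and only if the heads are pairwise non-isomorphic. We conclude by Proposition \ref{criterion}.
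\end{proof}

It remains to construct an opposite to $B$.

\begin{proposition}\label{opposite}
Assume condition $(2)$. For every coalgebra retraction $\psi:B\to T=B_0$, the maps $\pi$ and $\psi$ belong to a dense cell $(B,B',T)$.
\end{proposition}

\begin{proof}
Put $p=\psi\pi$. Since $T$ is cosemisimple, we can choose in each $V\in\Irr(C)$ a $T$-subcomodule $V^+$ mapping isomorphically onto $\hd_BV$. It is simple over $T$. Let
\[
N=\{a\in C^*\mid aV\subset V^+\text{ and }aV^+=0\text{ for all }V\in\Irr(C)\}.
\]
Then $N=D^\perp$, where $D\subset C_0$ is spanned by the coefficients $c_{f,v}$ of the simple comodules $V$ for which $f(V^+)=0$ or $v\in V^+$. Clearly
\begin{equation}\label{N}
N^2\subset C_0^\perp\subset N.
\end{equation}
The subalgebra $T^*=(\ker p)^\perp$ of $C^*$ preserves each $V^+$. So $A=T^*+N$ is a subalgebra of $C^*$ having $N$ as an ideal. Its orthogonal $I=\ker p\cap D$ is a coideal of $C$. Put $B'=C/I$. Then $B'^*=I^\perp=A$, and $p$ induces a surjective coalgebra map $\psi':B'\to T$.

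We first check that this is a cell. By \eqref{N}, the ideal $N$ acts nilpotently on every finite-dimensional $C$-comodule. A simple $B'$-comodule embeds in $B'$, so it is a subquotient of the restriction of such a comodule. It is therefore killed by $N$. This means that $N$ vanishes on $B'_0$, that is, $B'_0\subset D/I$. Hence $\psi'$ is injective on $B'_0$. Also $\psi'(B'_0)\supset T_0=T$.

We now prove density. We have just seen that $N$ kills $\soc_{B'}M$ for every $C$-comodule $M$. Take first $M=C$. For $x\in\E$ and $a\in C_0^\perp\subset N$ we get $a(x)=\varepsilon(ax)=0$. Thus $\E\subset C_0$.

Take next $M=V\in\Irr(C)$. The map $C^*\to\prod_{W\in\Irr(C)}\End_k(W)$ is onto, so $N$ induces on $V$ all the linear maps $V/V^+\to V^+$. Their common kernel is $V^+$. Hence $\soc_{B'}V\subset V^+$, with equality because $V^+$ is simple over $T$. So $\gamma_V$ is bijective, and the cell is dense on the coradical by Proposition \ref{corad}. Since $\E\subset C_0$, it is dense by Proposition \ref{criterion}.
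\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}\label{bidual}
If $H$ has the Borel--Weil property, every simple comodule $V$ is isomorphic to its bidual in the tensor category of comodules. Indeed, the quotient $V\to k_\lambda$ gives a quotient $V^{**}\to k_\lambda$, hence a nonzero map $V^{**}\to\Ind_B^H(\lambda)$. Its image contains the socle $V$, and the dimensions agree. The standard comodule of the Hopf algebra $\mathcal O_{\rm nc}({\rm GL}_2)$ of \cite{rv} is not isomorphic to its bidual, so that Hopf algebra has no Borel--Weil datum at all.
\end{rem}

\section{Free products}\label{sec:free}

\subsection{The Borel--Weil property}

\begin{lemma}\label{alternate}
Let $B_1,B_2$ be pointed Hopf algebras and $i_1\neq i_2\neq\cdots\neq i_n$. For each $j$ let $M_j$ be a $B_{i_j}$-comodule with socle $k_{\lambda_j}$, where $\lambda_j\neq1$. Then $M_1\otimes\cdots\otimes M_n$ has socle $k_{\lambda_1\cdots\lambda_n}$ over $B=B_1*B_2$. The same holds for left comodules.
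\end{lemma}

\begin{proof}
Choose a linear form $f$ on $M_j$ which is nonzero on the socle. Then $m\mapsto f(m_{(0)})m_{(1)}$ identifies $M_j$ with a right coideal $X_j\subset B_{i_j}$ whose only group-like element is $\lambda_j$. As $1\notin X_j$, the space $X_j$ embeds in $\bar B_{i_j}$. By \eqref{gr}, multiplication identifies $M_1\otimes\cdots\otimes M_n$ with the right coideal $X=X_1\cdots X_n$, and $X$ embeds in the summand $(i_1,\ldots,i_n)$ of $\gr_nB$.

Let $g\in X$ be group-like, and write it as a reduced word $g_1\cdots g_m$. It has the nonzero image $\bar g_1\otimes\cdots\otimes\bar g_m$ in $\gr_mB$. So $m=n$ and $g_j\in X_j\oplus k1$ for all $j$. The only group-like elements of this coideal are $\lambda_j$ and $1$, whence $g_j=\lambda_j$. The proof for left comodules is symmetric.
\end{proof}

Hopf cells $(B_i,B'_i,k\Lambda_i)$ for $H_i$, $i=1,2$, give a Hopf cell $(B_1*B_2,B'_1*B'_2,k[\Lambda_1*\Lambda_2])$ for $H_1*H_2$, which we call their free product.

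\begin{theorem}\label{freebw}
The Hopf algebra $H_1*H_2$ has the Borel--Weil property if and only if $H_1$ and $H_2$ do. A free product of two Hopf cells which are dense on the coradical is dense on the coradical.
\end{theorem}

\begin{proof}
Condition (2) of Theorem \ref{main} passes from $(H,B)$ to $(A,\pi(A))$ for any Hopf subalgebra $A$. This proves the ``only if'' part.

Conversely, let $(H_i,B_i)$ be Borel--Weil data, and let $V=V_1\otimes\cdots\otimes V_n$ be as in Proposition \ref{quoted}(2). Each $V_j$ has a simple head $k_{\lambda_j}$, and $\lambda_j\neq1$ since $V_j$ is non-trivial. Lemma \ref{alternate}, applied to the left comodules $V_j^*$, shows that $V$ has head $k_{\lambda_1\cdots\lambda_n}$ over $B_1*B_2$. This reduced word determines the $V_j$, so condition (2) holds.

For cells dense on the coradical, the lemma also shows that the socle of $V$ over $B'_1*B'_2$ is the tensor product of the socles of the $V_j$. Thus $\gamma_V=\gamma_{V_1}\otimes\cdots\otimes\gamma_{V_n}$, and Proposition \ref{corad} applies.
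\end{proof}

\subsection{Strict cells}

\begin{definition}
A Hopf cell for $H$ is \textbf{strict} if the map $\bar\theta:\bar H\to\bar B\otimes\bar B'$ induced by $\theta$ is injective.
\end{definition}

A strict cell is dense. To compare the two notions, put
\[
{}^{\co B}H=\{x\mid\pi(x_{(1)})\otimes x_{(2)}=1\otimes x\},\qquad H^{\co B'}=\{x\mid x_{(1)}\otimes\pi'(x_{(2)})=x\otimes1\}.
\]
The map $\theta$ sends these spaces into $1\otimes B'$ and $B\otimes1$ respectively. We say that the cell has \emph{trivial coinvariants} if both are equal to $k$.

\begin{lemma}\label{strict}
A dense big cell for $H$ is strict if and only if it has trivial coinvariants and $H$ has no nonzero primitive element. If $H$ is cosemisimple, every dense big cell is strict.
\end{lemma}

\begin{proof}
Strictness means that the subbicomodule $Y=\theta^{-1}(B\otimes1+1\otimes B')$ equals $k$. Since $Y$ contains the coinvariants and the primitive elements, the conditions are necessary.

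Assume that the coinvariants are trivial and $Y\neq k$. Choose $y\in Y$ with $\varepsilon(y)=0$ whose class spans a one-dimensional subbicomodule of $Y/k$. With $r=\pi(y)$ and $r'=\pi'(y)$ we have $\theta(y)=r\otimes1+1\otimes r'$ and, for some $\lambda,\mu\in\Lambda$,
\[
\pi(y_{(1)})\otimes y_{(2)}=\lambda\otimes y+r\otimes1,\qquad y_{(1)}\otimes\pi'(y_{(2)})=y\otimes\mu+1\otimes r'.
\]
Computing $\theta(y)$ from these formulas gives $(\lambda-1)\otimes r'=0=r\otimes(\mu-1)$. If $r'=0$, then $r\neq0$ by density, so $\mu=1$ and $y\in H^{\co B'}$, which is excluded. Hence $\lambda=1$. By coassociativity, the first formula now shows that $\Delta(y)-y\otimes1-1\otimes y$ lies in ${}^{\co B}H\otimes H=1\otimes H$. This element is killed by $\varepsilon\otimes\id$, so it is zero, and $y$ is primitive.

Suppose that $H$ is cosemisimple. A nonzero primitive element would give a non-split extension of trivial comodules. Moreover $H=\bigoplus V^*\otimes V$, and by Proposition \ref{corad} only the trivial simple comodule has $k_1$ in its $B$-head or its $B'$-socle. So the coinvariants are trivial.
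\end{proof}

\begin{proposition}\label{freestrict}
The free product of two strict cells is strict.
\end{proposition}

\begin{proof}
Let $H,B,B'$ be the three free products. The algebra map $\theta$ sends $H^{\leq n}$ into $B^{\leq n}\otimes B'^{\leq n}$, so it induces a map $\gr_nH\to\gr_nB\otimes\gr_nB'$. On the summand $\mathbf i=(i_1,\ldots,i_n)$ of \eqref{gr} this map is $\bar\theta_{i_1}\otimes\cdots\otimes\bar\theta_{i_n}$, up to the order of the factors, and it takes values in the summand $(\mathbf i,\mathbf i)$. It is therefore injective. If $x\in H^{\leq n}\smallsetminus H^{\leq n-1}$ with $n\geq1$, it follows that $\theta(x)\notin B\otimes1+1\otimes B'$.
\end{proof}

\subsection{Obstructions}
Call an algebra $A$ \emph{uniform} if any two nonzero left ideals of $A\otimes A^{\rm op}$ have nonzero intersection. This holds if $A$ is a commutative domain, or if $A\otimes A^{\rm op}$ is a noetherian domain.

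\begin{proposition}\label{obstruction}
Assume that $H_1$ is not pointed and that $H_1*H_2$ has a dense big cell. Then the induced dense big cell for $H_2$ has trivial coinvariants. If $H_1$ is uniform, this cell is strict.
\end{proposition}

\begin{proof}
Let $y\in H_2\smallsetminus k$ satisfy $\theta(y)=r\otimes1+1\otimes r'$. Define two maps on $H_1\otimes H_1$ by
\[
\Phi(a\otimes b)=\theta(a)(r\otimes1)\theta(b),\qquad\Phi'(a\otimes b)=\theta(a)(1\otimes r')\theta(b).
\]
Their sum is $a\otimes b\mapsto\theta(ayb)$, which is injective by \eqref{gr} and density. So the left ideals $\ker\Phi$ and $\ker\Phi'$ of $H_1\otimes H_1^{\rm op}$ intersect trivially.

For $h\in H_1$, the antipode axiom gives
\begin{align*}
\Phi(h_{(1)}\otimes S(h_{(2)}))&=\pi(h)_{(1)}\,r\,S(\pi(h)_{(2)})\otimes1,\\
\Phi'(S(h_{(1)})\otimes h_{(2)})&=1\otimes S(\pi'(h)_{(1)})\,r'\,\pi'(h)_{(2)}.
\end{align*}
The two arguments are nonzero when $h\neq0$. As $H_1$ is not pointed, neither $\pi$ nor $\pi'$ is injective on it. Hence both kernels are nonzero. This is impossible if $r=0$, if $r'=0$, or if $H_1$ is uniform.
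\end{proof}

\begin{theorem}\label{freecell}
Let $H_1,H_2$ be Hopf algebras different from $k$, not both pointed. Assume either that neither has a nonzero primitive element, or that the non-pointed ones among them are uniform. Then $H_1*H_2$ has a dense big cell if and only if $H_1$ and $H_2$ have strict cells.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{freestrict}. For necessity, say that $H_1$ is not pointed. By Proposition \ref{obstruction} and Lemma \ref{strict}, $H_2$ has a strict cell. If $H_2$ is not pointed, we conclude by symmetry.

Otherwise $H_2$ is pointed, different from $k$, and without nonzero primitive elements. So it contains a group-like element $g\neq1$. By \eqref{gr}, the Hopf subalgebra generated by $H_1$ and $gH_1g^{-1}$ is isomorphic to $H_1*H_1$. It has a dense big cell by Proposition \ref{quoted}(3), and the previous case gives a strict cell for $H_1$.
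\end{proof}

\begin{corollary}
\begin{enumerate}
\item The free product of two cosemisimple Hopf algebras with dense big cells has a dense big cell.
\item Let $G_1,G_2$ be non-trivial connected linear algebraic groups. Then $\mathcal O(G_1)*\mathcal O(G_2)$ has a dense big cell if and only if both groups are solvable or neither has a nonzero homomorphism to $\mathbb G_a$.
\item An arbitrary Hopf algebra $H$ has a strict cell if and only if $\mathcal O({\rm SL}(2))*H$ has a dense big cell.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma \ref{strict} and Proposition \ref{freestrict}.

For a connected group $G$, the algebra $\mathcal O(G)$ is uniform, and it is pointed exactly when $G$ is solvable. The inverse images of two opposite Borel subgroups of $G/R_u(G)$, with a common maximal torus, define a dense big cell. Its coinvariants are trivial, because flag varieties are projective and connected. The primitive elements are the homomorphisms to $\mathbb G_a$. So $\mathcal O(G)$ has a strict cell if and only if $\Hom(G,\mathbb G_a)=0$.

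Now (2) follows from Theorem \ref{freecell}, unless both groups are solvable. In that case the free product $H$ is pointed, and restriction to maximal tori gives a dense big cell with $B=B'=H$. Part (3) follows from Propositions \ref{freestrict} and \ref{obstruction}.
\end{proof}

Thus $\mathcal O({\rm SL}(2))$ and $\mathcal O(\mathbb G_a)$ have dense big cells, and their free product has none. We do not know whether the assumption on primitive elements or uniformity can be removed from Theorem \ref{freecell}.

\section{Example: universal cosovereign Hopf algebras}\label{sec:HF}

\subsection{Statement}
Fix $n\geq2$. For $G,F\in{\rm GL}(n,k)$, let $H(G,F)$ be the algebra generated by the entries of two $n\times n$ matrices $u,v$ subject to
\[
uv^t=v^tu=I_n,\qquad vFu^tG^{-1}=Fu^tG^{-1}v=I_n.
\]
These algebras form a cogroupoid in which $u,v$ are multiplicative and the antipode $H(G,F)\to H(F,G)$ sends $u$ to $v^t$ and $v$ to $Gu^tF^{-1}$; see \cite[Section 3]{bi3}. The universal cosovereign Hopf algebra is $H(F)=H(F,F)$. Its antipode is bijective, and it depends only on the conjugacy class of $F$ \cite{bi1}.

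\begin{theorem}\label{HF}
Let $F\in{\rm GL}(n,k)$ with $n\geq2$.
\begin{enumerate}
\item The Hopf algebra $H(F)$ has a Borel--Weil datum whose weight group is free on $t_1,\ldots,t_n$, the dominant weights being the words in $t_1$ and $t_n^{-1}$.
\item The following are equivalent: $H(F)$ has a dense big cell; $H(F)$ has a Hopf cell dense on the coradical; $F$ has at least two Jordan blocks of size one.
\end{enumerate}
\end{theorem}

For a unital subalgebra $\mathfrak p\subset M_n(k)$, let $H_{\mathfrak p}(G,F)$ be the quotient of $H(G,F)$ in which $u$ and $v^t$ satisfy the linear equations defining $\mathfrak p$. If $(G^t)^{-1}\mathfrak pF^t=\mathfrak p$ for all $G,F$ in some set of matrices, the structure maps descend, and these quotients form a cogroupoid on that set. In particular, $H_{\mathfrak p}(F)=H_{\mathfrak p}(F,F)$ is a quotient Hopf algebra of $H(F)$ whenever $F^t$ normalizes $\mathfrak p$.

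\subsection{Construction of a dense big cell}
In this subsection $F$ is block diagonal, with blocks of sizes $1,n-2,1$, and $H=H(F)$. We call the indices $2,\ldots,n-1$ \emph{central}. Let $\mathfrak p$ consist of the lower triangular matrices with scalar central block, and put
\[
B=H_{\mathfrak p}(F),\qquad B'=H_{\mathfrak p^t}(F),\qquad k\Lambda=H_{\mathfrak p\cap\mathfrak p^t}(F).
\]
Write $t_i$ for the image of $u_{ii}$ in $k\Lambda$. The group $\Lambda$ is free on $t_1$, $t_n$ and, if $n>2$, the element $t_2=\cdots=t_{n-1}$. By Proposition \ref{quoted}(1), this is a Hopf cell.

We use the algebra
\[
R=k\langle x_1,\ldots,x_n,y_1,\ldots,y_n\rangle\Big/\Big(\sum_ix_iy_i,\ \sum_{i,j}F_{ij}y_ix_j\Big)
\]
of \cite[\S7.2]{br}. It is an $H$-comodule algebra via $x_j\mapsto\sum_ix_i\otimes u_{ij}$ and $y_j\mapsto\sum_iy_i\otimes v_{ij}$. The formulas $\Psi(x_i)=u_{1i}$ and $\Psi(y_i)=v_{ni}$ define a map of comodule algebras $\Psi:R\to H$. We have $R=\bigoplus_wR_w$, where $w$ runs over the words in two letters $\alpha,\beta$, the $x_i$ having degree $\alpha$ and the $y_i$ degree $\beta$. Substituting in $w$, put
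\[
e_w=w(x_1,y_n)\in R_w,\qquad h_w=w(u_{11},v_{nn})\in H,\qquad\lambda_w=w(t_1,t_n^{-1})\in\Lambda.
\]
The $\lambda_w$ are pairwise distinct. By triangularity, $\Psi(R_w)\subset\Ind_B^H(\lambda_w)$, and $h_w=\Psi(e_w)$ is extremal of weight $(\lambda_w,\lambda_w)$, with $p(h_w)=\lambda_w$.

The following lemma is the main step. Its proof imitates the construction of an HNN extension of groups.

\begin{lemma}\label{inject}
The map $\pi'\Psi:R\to B'$ is injective.
\end{lemma}

\begin{proof}
Write $a=x_1$, $b=y_n$, $z=x_n$ and $z'=y_1$. The relations of $R$ read
\[
az'+zb=\ell,\qquad F_{11}z'a+F_{nn}bz=\ell',
\]
where $\ell,\ell'$ are quadratic in the generators with central indices. Let $\tilde R$ be obtained from $R$ by adjoining inverses of $a$ and $b$. It is presented by the reductions $a^{\pm1}a^{\mp1}\to1$, $b^{\pm1}b^{\mp1}\to1$ and
\begin{align*}
zb&\to\ell-az',& z'a&\to F_{11}^{-1}(\ell'-F_{nn}bz),\\
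z'b^{-1}&\to a^{-1}\ell b^{-1}-a^{-1}z,& za^{-1}&\to F_{nn}^{-1}(b^{-1}\ell'a^{-1}-F_{11}b^{-1}z').
\end{align*}
Give $z,z'$ degree $4$ and the other letters degree $1$. The reductions decrease the degree-lexicographic order in which $z,z'$ are the largest letters. Apart from those of the free group on $a,b$, the ambiguities are $zbb^{-1}$, $z'b^{-1}b$, $z'aa^{-1}$ and $za^{-1}a$. Each is resolved by applying successively the two rules in one column; for instance
\[
(zb)b^{-1}\to\ell b^{-1}-az'b^{-1}\to\ell b^{-1}-aa^{-1}\ell b^{-1}+aa^{-1}z\to z.
\]
By the diamond lemma \cite{be}, the irreducible words form a basis of $\tilde R$. The algebra $R$ is spanned by the words in the $x_i,y_i$ avoiding $zb$ and $z'a$. These are irreducible, so $R\subset\tilde R$.

Let $D$ be the free product of the group algebra of the free group on $a,b$ with the free algebra $D_c$ on the $x_j,y_j$, $j$ central. No left-hand side of a reduction ends with $z$ or $z'$. Hence $\tilde R$ is a free left $D$-module, with basis $1$ and the irreducible words starting with $z$ or $z'$. For $j$ central put
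\[
\xi_j=F_{11}a^{-1}x_j,\quad\eta_j=F_{nn}y_jb^{-1},\qquad\xi'_j=\sum_iF_{ji}x_ia^{-1},\quad\eta'_j=\sum_iF_{ij}b^{-1}y_i.
\]
The substitutions $(x_j,y_j)\mapsto(\xi_j,\eta_j)$ and $(x_j,y_j)\mapsto(\xi'_j,\eta'_j)$ define two automorphisms of $D$ fixing $a,b$. As $D$ is free over $D_c$, each of them makes $\tilde R$ a free left $D_c$-module of countably infinite rank. These two modules are isomorphic. Identifying elements of $\tilde R$ with left multiplication operators, we obtain an invertible $t\in\End_k(\tilde R)$ with
\[
t\xi_j=\xi'_jt,\qquad t\eta_j=\eta'_jt\qquad(j\text{ central}).
\]

Let $\mathbf x$ be the row of the $x_j$ and $\mathbf y$ the column of the $y_j$, $j$ central. Consider the matrices over $\End_k(\tilde R)$
\[
u=\begin{pmatrix}a&\mathbf x&z\\0&tI_{n-2}&-t\mathbf yb^{-1}\\0&0&b^{-1}\end{pmatrix},\qquad
v^t=\begin{pmatrix}a^{-1}&-a^{-1}\mathbf xt^{-1}&z'\\0&t^{-1}I_{n-2}&\mathbf y\\0&0&b\end{pmatrix},
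\]
the central rows and columns being absent if $n=2$. The first relation of $R$ gives $uv^t=I_n$. The matrix $vFu^t$ is block lower triangular, with the same diagonal blocks as $F$. Its $(n,1)$ entry is the second relation of $R$. For $j$ central, its $(j,1)$ and $(n,j)$ entries are
\[
(t^{-1}\xi'_j-\xi_jt^{-1})a=0\qquad\text{and}\qquad b(\eta'_jt-t\eta_j)=0.
\]
So $vFu^t=F$. The matrices $u,v$ are triangular with invertible diagonal entries, hence invertible, and the other relations follow. We have constructed an algebra map $B'\to\End_k(\tilde R)$. Its composite with $\pi'\Psi$ is the action of $R$ on $\tilde R$ by left multiplication, which is faithful.
\end{proof}

We also need the left comodule algebra
\[
R'=k\langle x'_i,y'_i\rangle\Big/\Big(\sum_iy'_ix'_i,\ \sum_{i,j}(F^{-1})_{ij}x'_iy'_j\Big),
\]
with $x'_i\mapsto\sum_ju_{ij}\otimes x'_j$ and $y'_i\mapsto\sum_jv_{ij}\otimes y'_j$. It is graded by words in the same way. Put $e'_w=w(x'_1,y'_n)$.

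\begin{lemma}\label{socles}
We have $\soc_{B'}R_w=ke_w$ and $\soc_BR'_w=ke'_w$.
\end{lemma}

\begin{proof}
By Lemma \ref{inject}, $R_w$ is isomorphic over $B'$ to the right coideal $\pi'\Psi(R_w)$. Every element $c$ of this coideal satisfies $\psi'(c_{(1)})\otimes c_{(2)}=\lambda_w\otimes c$. So its only group-like element is $\lambda_w=\pi'\Psi(e_w)$. This proves the first assertion.

Let $J$ be the matrix of the permutation $i\mapsto\bar\imath=n+1-i$. The matrix $\check F=JF^{-1}J$ has the same block shape as $F$. The formulas $u\mapsto Jv^tJ$ and $v\mapsto Ju^tJ$ define an algebra isomorphism $H(\check F)\to H(F)$ which reverses the comultiplication. It carries the quotient $B'$ of $H(\check F)$ to the quotient $B$ of $H(F)$. Under it, the algebra $R$ attached to $\check F$ becomes $R'$, through $x_i\mapsto y'_{\bar\imath}$ and $y_i\mapsto x'_{\bar\imath}$. So the second assertion follows from the first one for $\check F$.
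\end{proof}

We now filter $H$, in analogy with the good filtration of the coordinate ring of a reductive group; compare \cite{rv}.

\begin{proposition}\label{blockcell}
The cell $(B,B',k\Lambda)$ is dense, the elements $h_w$ form a basis of $\E$, and $\Ind_B^H(\lambda_w)\simeq R_w$.
\end{proposition}

\begin{proof}
Order the words by length, and then lexicographically. A monomial in the $u_{ij},v_{ij}$ has a type, obtained by replacing each $u_{ij}$ by $\alpha$ and each $v_{ij}$ by $\beta$. Let $H_{\leq w}$ and $H_{<w}$ be the subcoalgebras spanned by the monomials of type $\leq w$ and $<w$.

Pair monomials of degree $w$ letter by letter, using $x'_i\otimes x_j\mapsto u_{ij}$ and $y'_i\otimes y_j\mapsto v_{ij}$. The relations of $R$ and $R'$ then produce entries of the scalar matrices $uv^t$, $vFu^t$, $v^tu$ and $u^tF^{-1}v$, hence shorter monomials. We obtain a surjective bicomodule map
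\[
c_w:R'_w\otimes R_w\longrightarrow H_{\leq w}/H_{<w}.
\]
By Lemma \ref{socles}, the socle of its source over $B$ and $B'$ is spanned by $e'_w\otimes e_w$. This vector is sent to the class of $h_w$.

We show by induction on $w$ that $c_w$ is bijective and that the $h_{w'}$, $w'\leq w$, span $\E\cap H_{\leq w}$. The $h_{w'}$ are linearly independent, since their images under $p$ are. So the induction hypothesis gives $h_w\notin H_{<w}$. Thus $c_w$ is injective on the socle, hence bijective. The image of $\E\cap H_{\leq w}$ in $H_{\leq w}/H_{<w}$ lies in the socle, which is now spanned by the class of $h_w$. This completes the induction.

So the $h_w$ form a basis of $\E$, and $p$ is injective on $\E$. The cell is dense by Proposition \ref{criterion}. Finally, the left $B$-comodule $R'_{w'}$ contains $k_{\lambda_w}$ only for $w'=w$, and then once. The filtration therefore gives $\dim\Ind_B^H(\lambda_w)\leq\dim R_w$, so the embedding $\Psi:R_w\to\Ind_B^H(\lambda_w)$ is bijective.
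\end{proof}

\subsection{Arbitrary matrices}
Let $\mathfrak b$ be the algebra of lower triangular matrices. The passage from diagonal to triangular $F$ uses the tensor equivalences of \cite{bi2}. The point is that they descend to the quotients $H_{\mathfrak b}(F)$.

\begin{lemma}\label{nonzero}
If $F,G$ are upper triangular with the same diagonal, then $H_{\mathfrak b}(G,F)\neq0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be multiplication by $s$ on $M=k[s,s^{-1}]$. It suffices to find a lower triangular matrix $u$ over $\End_k(M)$, with $u_{ii}=\sigma^i$, such that $v=(u^{-1})^t$ satisfies $vFu^t=G$. Both sides are upper triangular with the same diagonal. For $i<j$, the $(i,j)$ entry of this equation has the form
\[
F_{ii}\sigma^{-i}u_{ji}-F_{jj}\sigma^{-j}u_{ji}\sigma^{j-i}=Y,
\]
where $Y$ involves only entries of $u$ closer to the diagonal than $u_{ji}$. We solve these equations by induction on $j-i$. Evaluated at $s^m$, the equation determines each of $u_{ji}(s^m)$ and $u_{ji}(s^{m+j-i})$ from the other. So it has a solution vanishing on $1,s,\ldots,s^{j-i-1}$.
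\end{proof}

\begin{proof}[Proof of Theorem \ref{HF}]
(1) We may take $F$ upper triangular. Let $G$ be its diagonal part. By Proposition \ref{quoted}(1), the quotients $H_{\mathfrak b}(G)$ and $H_{\mathfrak b^t}(G)$ form a Hopf cell whose group is free on the images $t_i$ of the $u_{ii}$. They map onto the quotients of Proposition \ref{blockcell}. So this cell is dense, and its extremal elements lie in the span of the $h_w$. The $h_w$ are still extremal, of weight $(\lambda_w,\lambda_w)$. By Theorem \ref{main}, assertion (1) holds for $(H(G),H_{\mathfrak b}(G))$.

By Lemma \ref{nonzero}, the cogroupoids $H$ and $H_{\mathfrak b}$ are connected on $\{G,F\}$. For a connected cogroupoid $\mathcal C$, cotensoring with $\mathcal C(G,F)$ is a tensor equivalence from $\mathcal C(G,G)$-comodules to $\mathcal C(F,F)$-comodules \cite[Theorem 2.12]{bi3}. So we have two tensor equivalences
\[
\Omega=-\,\square_{H(G)}H(G,F),\qquad\Omega_{\mathfrak b}=-\,\square_{H_{\mathfrak b}(G)}H_{\mathfrak b}(G,F).
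\]
For a finite-dimensional $H(G)$-comodule $V$, the quotient map $H(G,F)\to H_{\mathfrak b}(G,F)$ induces an $H_{\mathfrak b}(F)$-colinear map $\Omega(V)\to\Omega_{\mathfrak b}(V)$. This is a morphism of tensor functors on a rigid category, hence an isomorphism. So the equivalences commute with restriction, and condition (2) of Theorem \ref{main} passes to $(H(F),H_{\mathfrak b}(F))$. As $\Omega_{\mathfrak b}(k_{u_{ii}})\simeq k_{u_{ii}}$, the weight group and the dominant weights are unchanged.

(2) If $F$ has two Jordan blocks of size one, it is conjugate to a matrix covered by Proposition \ref{blockcell}. Conversely, let $(B,B',k\Lambda)$ be any Hopf cell for $H(F)$ which is dense on the coradical. The comodule $U=k^n$ with matrix $u$ is simple \cite[Section 2]{bi2}. By Proposition \ref{corad}, we can choose a vector $e$ spanning $\soc_{B'}U$ and a form $f$ spanning $(\hd_BU)^*$, with $f(e)=1$. Let $P=ef$ be the corresponding idempotent matrix of rank one.

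The element $c=c_{f,e}={\rm tr}(Pu)$ is extremal with $\varepsilon(c)=1$, so $\theta(c)$ is group-like. Since $\theta S^2=(S^2\otimes S^2)\theta$, density on the coradical gives $S^2(c)=c$. Now $S^2(u)=(F^t)^{-1}uF^t$ and the $u_{ij}$ are linearly independent. Hence $P$ commutes with $F^t$.

The antipode is bijective and preserves the coradical, so the cell $(B',B,k\Lambda)$ is also dense on the coradical. It gives a second idempotent $P'=e'f'$ commuting with $F^t$. The line $ke'$ is a proper $B$-subcomodule of $U$, so it lies in the unique maximal one, $\ker f$. Likewise $f'(e)=0$. Thus $PP'=P'P=0$, and $F^t$ has at least two Jordan blocks of size one.
\end{proof}

\section{Tensor equivalences}\label{sec:tensor}

Call two Hopf algebras \emph{tensor equivalent} if their comodule categories are equivalent as $k$-linear tensor categories. The Hopf algebras $H(F)$ are all tensor equivalent to Hopf algebras with a dense big cell, and so is the Jordanian example of \cite[Section 8]{br}. One might therefore hope to reverse the arrows in \eqref{chain} up to tensor equivalence. We show that neither can be reversed.

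\subsection{The second implication}
Let $G\subset{\rm GL}(3,k)$ be the group of upper triangular matrices with diagonal $(1,s,1)$, $s\in k^\times$, and let $u$ be its matrix of coordinate functions. Put $n_1=1+E_{12}$ and $n_2=1+E_{23}$. Then
\begin{equation}\label{heis}
n_1n_2=n_2n_1(1+E_{13}),
\end{equation}
and $1+E_{13}$ is central in $G$. So the conjugations by $n_1$ and $n_2$ commute. Let $H=\mathcal O(G)\rtimes\mathbb Z^2$ be the Hopf algebra obtained by adjoining commuting group-like elements $g_1,g_2$ with $g_iug_i^{-1}=n_iun_i^{-1}$.

\begin{proposition}
This Hopf algebra has the Borel--Weil property, but no Hopf algebra tensor equivalent to it has a Hopf cell dense on the coradical.
\end{proposition}

\begin{proof}
Since $H$ is pointed, $(H,H)$ is a Borel--Weil datum. Suppose that a tensor equivalent Hopf algebra has a Hopf cell dense on the coradical. The map $p$ of that cell is injective on group-like elements, by Proposition \ref{criterion}. So we obtain an exact tensor functor $\omega$ from finite-dimensional $H$-comodules to $\Lambda$-graded vector spaces for which the line $\omega(k_s)$, where $s=u_{22}$, has degree different from $1$.

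The comodule $V=k^3$ with matrix $u$ has a flag with factors $k,k_s,k$. The component $W$ of degree $1$ of $\omega(V)$ is therefore a plane, with a flag coming from the first and last factors. The endomorphism $E_{13}$ of $V$ maps the last factor isomorphically to the first. Hence $\omega(E_{13})$ is nonzero on $W$.

The matrix $n_i$ defines a comodule isomorphism $V\otimes k_{g_i}\to k_{g_i}\otimes V$. After choosing a basis of the line $\omega(k_{g_i})$, it gives a linear automorphism $\alpha_i$ of $\omega(V)$. This automorphism conjugates degrees by the degree of $\omega(k_{g_i})$, so it preserves $W$. It also preserves the flag and is the identity on the first and last factors. Thus $\alpha_1,\alpha_2$ are unitriangular on the plane $W$, and they commute there.

We can pass from $V\otimes k_{g_1}\otimes k_{g_2}$ to $k_{g_2}\otimes k_{g_1}\otimes V$ in two ways, exchanging the two lines either before or after moving $V$ across them. By \eqref{heis}, the results differ by the automorphism $1+E_{13}$ of $V$. Under $\omega$ the exchange of the lines becomes a nonzero scalar, which cancels. So $\alpha_1\alpha_2=\alpha_2\alpha_1(1+\omega(E_{13}))$, and restriction to $W$ gives a contradiction.
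\end{proof}

\subsection{The first implication}
Let $H_1$ be a finite-dimensional non-pointed Hopf algebra with a dense big cell. An example over any $k$ is the dual of the small quantum group $u_q(\mathfrak{sl}_2)$, with $q$ of odd order at least $3$. There $B,B'$ are the duals of the two Borel subalgebras, and density follows from the triangular decomposition. Let $H_2$ be a copy of $H_1$, and put $d=\dim H_1$.

\begin{proposition}
The Hopf algebra $H=H_1*H_2$ has a Hopf cell dense on the coradical, but no Hopf algebra tensor equivalent to it has a dense big cell.
\end{proposition}

\begin{proof}
The first assertion follows from Theorem \ref{freebw}. Let $\Omega$ be a tensor equivalence from $H$-comodules to $K$-comodules. It preserves the dimensions of $H_i$-comodules, by uniqueness of the Frobenius--Perron dimension \cite[Proposition 3.3.6]{egno}. By Proposition \ref{quoted}(2) it preserves the dimensions of all simple comodules, hence of all finite-dimensional ones.

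Let $M$ be a finite-dimensional comodule, and consider the category of subquotients of finite sums of copies of $M$. The coalgebra of coefficients of $M$ is the direct sum, over the simple objects $V$ of this category, of $\dim V$ copies of the injective hull of $V$ in it. So the coefficient coalgebras of $M$ and $\Omega(M)$ have the same dimension.

In particular, the coefficients of $\Omega(H_i)$ form a non-pointed Hopf subalgebra $K_i\subset K$ of dimension $d$. Taking $M=(H_1\otimes H_2)\oplus(H_2\otimes H_1)$ and using \eqref{gr}, we get
\[
\dim(K_1K_2+K_2K_1)=1+2(d-1)+2(d-1)^2.
\]
With $K_i^+=K_i\cap\ker\varepsilon$, multiplication is therefore injective on
\[
k\oplus K_1^+\oplus K_2^+\oplus(K_1^+\otimes K_2^+)\oplus(K_2^+\otimes K_1^+).
\]
So nonzero elements $x\in K_1^+$ and $y\in K_2^+$ never commute.

Consider any Hopf cell for $K$. The pointed Hopf algebra $\pi(K_1)$ is a proper quotient of $K_1$. By the Nichols--Zoeller theorem \cite[Theorem 3.1.5]{mo}, $K_1^*$ is free over $\pi(K_1)^*$, so ${}^{\co B}K\cap K_1$ has dimension $d/\dim\pi(K_1)>1$. Hence some nonzero $x\in K_1^+$ has $\theta(x)\in1\otimes B'$. In the same way, some nonzero $y\in K_2^+$ has $\theta(y)\in B\otimes1$. Then $\theta(xy-yx)=0$, and the cell is not dense.
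\end{proof}

\begin{rem}
Neither example is cosemisimple. For cosemisimple Hopf algebras the first two conditions in \eqref{chain} coincide. We do not know whether the Borel--Weil property then implies them up to tensor equivalence.
\end{rem}

\end{document}
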